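# Gridless ℓ2,1 Mixed-Norm Minimization in Nearly Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Minimizing the ℓ2,1 mixed-norm over a continuous dictionary, also known as atomic norm minimization, is a standard convex approach to direction-of-arrival and line spectral estimation. Its usual implementation by semidefinite programming is too expensive for large arrays. We show that, for a uniform linear array with $M$ sensors and $N\le M$ snapshots, the gridless problem can be solved to relative accuracy $\epsilon$ by a deterministic algorithm in $MN^{1.88}\,\mathrm{polylog}(M/\epsilon)$ arithmetic operations. For a fixed number of snapshots this is the cost of one fast Fourier transform, up to logarithmic factors, and is therefore optimal up to such factors. The earlier high-accuracy guarantees known to us are superquadratic in $M$. The bound holds for all data and all regularization parameters, including the noiseless limit, and requires no separation of the frequencies. The algorithm rests on a reformulation of the compact SPARROW problem as a chain of small convex problems along the frequency axis. The chain is solved by an interior-point method that updates only a small part of the iterate in a typical step.

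**Index Terms:** Multiple Measurement Vectors, Mixed-Norm Minimization, Atomic Norm, Gridless Estimation, Interior-Point Methods

## I. Introduction

Sparse reconstruction is widely used for Direction-Of-Arrival (DOA) and line spectral estimation. Given Multiple Measurement Vectors (MMVs), the usual convex formulation penalizes the ℓ2,1 norm of the signal matrix over a dictionary of steering vectors [2]. A continuous dictionary removes basis mismatch and leads to total variation or atomic norm minimization, for which strong recovery and denoising guarantees are available [3]–[7]. Steffens, Pesavento and Pfetsch [1] showed that the problem has a compact form, called SPARROW, whose variables are the row-norms of the signal matrix. This form depends on the data only through the sample covariance matrix. For a Uniform Linear Array (ULA) it is a SemiDefinite Program (SDP).

The remaining obstacle is the number of sensors $M$. The SDP has a dense Toeplitz constraint of order $M$, and structure-exploiting interior-point methods need about $M^{3.5}$ operations to solve such programs to high accuracy [8], [9]. For large arrays, both [1] and [4] therefore return to a frequency grid. Many cheaper gridless iterations have since been proposed [10]–[15]. Their guarantees are polynomial in the inverse accuracy, or depend on nondegeneracy of the solution, or still involve at least $M^2$ operations. This leaves the question of whether gridless estimation is inherently much more expensive than computing a periodogram.

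In this paper we show that, up to logarithmic factors, it is not. Two observations lead to the result. First, in a suitable tight frame every steering vector has only polylogarithmically many significant coordinates. The SPARROW objective then splits into local objectives of the same form, one per frequency cell, and neighboring cells share few variables. Second, an interior-point method for such a chain takes about $\sqrt M$ steps, but each step can be carried out implicitly in about $\sqrt M$ amortized operations.

Our contributions are as follows:

- We solve the gridless ℓ2,1 problem to accuracy $\epsilon$ in time nearly linear in $M$ and polylogarithmic in $1/\epsilon$, with no assumption on the data. This includes single-snapshot atomic norm denoising and noiseless total variation minimization.
- We derive a chain reformulation of SPARROW in which the frequencies remain continuous.
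- We give a short deterministic solver for convex chain problems, building on the ideas of [17]–[19].
- We extend the result to ULAs with gaps.

Section II fixes the signal model, and Section III recalls the gridless problem and states the main result. Section IV derives the chain reformulation, whose implementation is the subject of Section V. Section VI compares the result with existing algorithms, and Section VII concludes.

**Notation:** The symbols $\|\cdot\|$ and $\|\cdot\|_F$ denote the Euclidean or spectral norm and the Frobenius norm, and $\|X\|_{2,1}$ is the sum of the row-norms of $X$. For a nonnegative measure $s$, $\|s\|$ is its total mass. The notation $\tilde O(\cdot)$ hides fixed powers of $\log(M/\epsilon)$. We fix $\omega\in(2,3]$ such that matrices of order $n$ can be multiplied in $O(n^\omega)$ operations; $\omega=2.38$ is admissible. We count exact real operations, including comparisons, square roots and elementary functions.

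## II. Signal Model

A ULA with $M\ge2$ sensors at half-wavelength spacing has the steering vector
$$a(\nu)=[1,e^{-j\pi\nu},\dots,e^{-j\pi(M-1)\nu}]^T ,$$
where the spatial frequency $\nu$ is taken modulo 2. For a list of frequencies $\boldsymbol\nu$, let $A(\boldsymbol\nu)$ have the columns $a(\nu_k)$. The $N$ snapshots are modeled as
$$Y=A(\boldsymbol\mu)\Psi+W\in\mathbb C^{M\times N},$$
with source frequencies $\boldsymbol\mu$, source signals $\Psi$ and noise $W$. The sample covariance matrix is $\hat R=YY^H/N$. The model only motivates the problem: all results below hold for an arbitrary matrix $Y\neq0$.

## III. Gridless Mixed-Norm Minimization

For $\lambda>0$ the gridless problem is
$$P^\star=\inf_{\boldsymbol\nu,X}\ \tfrac12\|A(\boldsymbol\nu)X-Y\|_F^2+\lambda\sqrt N\,\|X\|_{2,1},\tag{1}$$
where the number of frequencies is free. Its SPARROW form minimizes
$$F(s)=\operatorname{Tr}\big((T(s)+\lambda I)^{-1}\hat R\big)+\|s\|,\qquad T(s)=\sum_k s_k\,a(\nu_k)a(\nu_k)^H,\tag{2}$$
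over nonnegative atomic measures $s=\sum_k s_k\delta_{\nu_k}$. Let $F^\star$ be the infimum. By [1, Theorem 1] and its proof, $P^\star=\lambda NF^\star/2$, and for every $s$ the matrix
$$X=\operatorname{diag}(s_k)\,A(\boldsymbol\nu)^H(T(s)+\lambda I)^{-1}Y\tag{3}$$
has objective value at most $\lambda NF(s)/2$ in (1).

We also allow $\lambda=0$ in (2), with $F(s)=\infty$ for singular $T(s)$. In this case (3) satisfies $A(\boldsymbol\nu)X=Y$ and $\|X\|_{2,1}\le\sqrt NF(s)/2$, and $\sqrt NF^\star/2$ is the atomic norm of $Y$. These relations all follow from the identity $2\|x\|=\inf_{t>0}(\|x\|^2/t+t)$.

Our main result is the following theorem.

**Theorem 1.** *There is a deterministic algorithm which, given $Y$, $\lambda\ge0$ and $\epsilon\in(0,1)$, returns a measure $s$ with $O(M\log(M/\epsilon))$ atoms such that*
$$F(s)\le(1+\epsilon)F^\star .$$
*For $N\le M$ it uses $\tilde O(MN^{\omega-1/2})$ operations. For $N>M$ it uses $\tilde O(NM^{\omega-1}+M^{\omega+1/2})$ operations. The bounds do not depend on $\lambda$ or on the entries of $Y$.*

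The proof is completed in Section V-C. Since the input has $MN$ entries, the bound is optimal up to logarithmic factors when $N$ is polylogarithmic in $M$. The theorem also yields the signal matrix.

**Corollary 1.** *Within the same bounds one obtains $\boldsymbol\nu$ and $X$ whose objective value in (1) is at most $(1+\epsilon)P^\star$. If $Y_0^\star$ denotes the optimal fitted signal of (1), then*
$$\|A(\boldsymbol\nu)X-Y_0^\star\|_F^2\le\epsilon\|Y\|_F^2 .$$
*For $\lambda=0$ one obtains an exact decomposition $Y=A(\boldsymbol\nu)X$ with $\|X\|_{2,1}$ at most $1+\epsilon$ times the atomic norm of $Y$.*

To see this, note that (3) requires only Vandermonde products and positive definite Toeplitz solves, which take $\tilde O(M)$ operations per snapshot [22]. The error bound holds because (1) is 1-strongly convex in the fitted signal and $P^\star\le\|Y\|_F^2/2$.

**Corollary 2.** *Suppose that the sensors occupy a subset of $\{0,\dots,M-1\}$ consisting of $G$ runs of consecutive integers, and that $N\le M$. Then the guarantee of Theorem 1 is attained in $\tilde O\big(M\min\{M,GN\}^{\omega-1/2}\big)$ operations.*

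## IV. A Chain Reformulation of the SPARROW Problem

### A. Normalization

Let $N\le M$ and $\kappa=\|Y\|_F/\sqrt{MN}$. Replace $a$, $Y$, $s$, $\lambda$ by $a/\sqrt M$, $Y/\|Y\|_F$, $s/\kappa$, $\lambda/(M\kappa)$. Then $F$ becomes $\kappa f$, where
$$f(s)=\operatorname{Tr}\big(Y^H(T(s)+\lambda I)^{-1}Y\big)+\|s\|,\qquad\|a(\nu)\|=\|Y\|_F=1 .$$
We have $f(s)\ge(\lambda+\|s\|)^{-1}+\|s\|$. Thus $s=0$ is optimal if $\lambda\ge1$, and otherwise the infimum satisfies $f^\star\ge1$.

The measure $\sigma$ with unit weights at the $M$ frequencies $2k/M$ has $T(\sigma)=I$ and $\|\sigma\|=M$. Testing $\sigma/\sqrt M$ gives $f^\star\le2\sqrt M$.

If $\lambda<\lambda':=\epsilon/(2M)$, we solve the problem for $\lambda'$, whose optimal value is no larger, and add $(\lambda'-\lambda)\sigma$ to the solution. This increases the objective by at most $\epsilon/2$. It therefore suffices to assume
$$\epsilon/(2M)\le\lambda<1$$
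and to find $s$ with $f(s)\le f^\star+\epsilon/2$.

### B. Localization of the Steering Vectors

Let $K$ be the power of two in $[4M,8M)$. For $k=0,\dots,K-1$, *bin* $k$ consists of the frequencies $(2k+u)/K$ with $u\in[-1,1]$. Put $\zeta=\epsilon\lambda^2/(100\sqrt M)$.

**Lemma 1.** *There are integers $d=O(\log(M/\epsilon))$ and $\tau=\tilde O(1)$, a matrix $\Phi$ with $O(M)$ rows and $\Phi^H\Phi=I$, sets $\mathcal A_k$ of row indices, and matrices $C_k$ with $d+1$ columns, with the following properties.*

1. *$|\mathcal A_k|\le\tau$, and for every row $\alpha$ the set $\{k:\alpha\in\mathcal A_k\}$ is a nonempty interval.*
2. *$C_k$ vanishes outside the rows in $\mathcal A_k$, $\|C_k\|_F\le2$, and for $|u|\le1$*
$$\big\|\Phi\,a((2k+u)/K)-C_k[1,u,\dots,u^d]^T\big\|\le\zeta .$$
3. *All $\mathcal A_k$ and $C_k$ can be computed, and $\Phi$ can be applied to a vector, in $\tilde O(M)$ operations.*

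The proof is given in the appendix. The rows of $\Phi$ are windowed Fourier vectors whose windows shrink geometrically towards the two ends of the array.

### C. The Chain Problem

We describe a measure on bin $k$ by its moments $m_{k,l}=\int u^l\,ds$, $l=0,\dots,2d+1$. Define the Hankel matrices
$$H_0(m_k)=[m_{k,l+l'}]_{l,l'=0}^d,\qquad H_1(m_k)=[m_{k,l+l'+1}]_{l,l'=0}^d,\qquad H_\pm=H_0\pm H_1 .$$
The moments of a nonnegative measure on $[-1,1]$ satisfy $H_\pm\succeq0$.

Group the bins into $n=\lceil K/N\rceil$ *cells* of at most $N$ consecutive bins. Let $\mathcal S_i$ be the union of the sets $\mathcal A_k$ over cell $i$. Lemma 1 gives
$$|\mathcal S_i|\le\tau N,\qquad|\mathcal S_i\cap\mathcal S_{i+1}|\le\tau ,$$
because a row in both sets belongs to $\mathcal A_k$ for the last bin $k$ of cell $i$.

If row $\alpha$ belongs to $n_\alpha$ of the sets $\mathcal S_i$, let $D_i$ be the diagonal matrix with entries $1/n_\alpha$ for $\alpha\in\mathcal S_i$. Matrices indexed by a subset of the rows are padded with zeros when necessary, so that $\sum_iD_i=I$.

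Put $Z=\Phi Y$. For $0<i<n$ we introduce a complex matrix variable $\xi_i$ with $N$ columns and rows indexed by $\mathcal S_i\cap\mathcal S_{i+1}$. The variables $\xi_0$ and $\xi_n$ are empty. Set
$$T_i=\lambda D_i+\sum_{k\in\text{cell }i}C_kH_0(m_k)C_k^H,\qquad B_i=D_iZ+\xi_i-\xi_{i-1},\qquad h_i=\operatorname{Tr}(B_i^HT_i^{-1}B_i),$$
where the inverse is taken on $\mathcal S_i$. With $\Gamma=100M/\lambda$ and $\bar m_i=\sum_{k\in\text{cell }i}m_{k,0}$, the chain problem is
$$\begin{aligned}\min_{m,\xi,r}\quad&\sum_{i=1}^n(r_i+\bar m_i)\\ \text{s.t.}\quad&H_\pm(m_k)\succeq0,\quad h_i\le r_i,\quad r_i+\bar m_i\le\Gamma,\quad\|\xi_{i-1}\|_F^2+\|\xi_i\|_F^2\le\Gamma^2\quad\text{for all }i,k.\end{aligned}\tag{4}$$
Each cell carries a small SPARROW objective in $\tilde O(N)$ real variables. It interacts with its neighbors only through $\xi_{i-1}$ and $\xi_i$.

**Theorem 2.** *The optimal value of (4) is at most $f^\star+\epsilon/10$. Conversely, from any feasible point with $H_\pm(m_k)\succ0$ for all $k$ and with value $p\le3\sqrt M$, one can compute in $\tilde O(M)$ operations a measure $s$ with at most $(d+1)K$ atoms and $f(s)\le p+\epsilon/5$.*

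*Proof.* Fix the moments, and let $\tilde T=\sum_iT_i\succeq\lambda I$ and $V=\tilde T^{-1}Z$. Every row lies in consecutive sets $\mathcal S_i$. Hence, as $\xi$ varies, $(B_i)$ runs through all families with $B_i$ supported on $\mathcal S_i$ and $\sum_iB_i=Z$. The inverse map is $\xi_i=\sum_{i'\le i}(B_{i'}-D_{i'}Z)$. Expanding the squares gives the parallel sum identity (cf. [23])
$$\sum_ih_i=\operatorname{Tr}(Z^H\tilde T^{-1}Z)+\sum_i\|T_i^{-1/2}(B_i-T_iV)\|_F^2 .\tag{5}$$
The minimum over $\xi$ is thus attained at $B_i=T_iV$. Write
$$\tilde f(m)=\operatorname{Tr}(Z^H\tilde T^{-1}Z)+\sum_km_{k,0}.$$

If $m$ consists of the moments of a measure $s$, with each atom assigned to one bin, then Lemma 1 gives $\|\tilde T-\Phi T(s)\Phi^H-\lambda I\|\le3\zeta\|s\|$. Moreover,
$$\Phi^H(\Phi T(s)\Phi^H+\lambda I)^{-1}\Phi=(T(s)+\lambda I)^{-1}.$$
The resolvent identity now yields
$$|\tilde f(m)-f(s)|\le3\zeta\|s\|/\lambda^2 .\tag{6}$$

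For the first claim, take an optimal $s$, which exists by Carathéodory's theorem and has $\|s\|\le2\sqrt M$. Choose its moments, $B_i=T_iV$ and $r_i=h_i$. By (5) and (6) the value of this point is at most $f^\star+0.06\epsilon\le\Gamma$. Since
$$\|\xi_i\|_F\le\|\tilde T\|\,\|V\|_F+1\le(1+4\|s\|)/\lambda+1\le10\sqrt M/\lambda ,$$
the point is feasible.

For the converse, (5) gives $\tilde f(m)\le p$. In each bin we use Gaussian quadrature [24]. Factor $H_0=LL^T$ and put $J=L^{-1}H_1L^{-T}$ and $v=L^Te_0$, where $e_0,\dots,e_d$ are the unit vectors. Then $\|J\|<1$, and $JL^Te_l=L^Te_{l+1}$ for $l<d$. It follows that
$$v^TJ^lv=m_{k,l},\qquad l=0,\dots,2d+1.\tag{7}$$
Jacobi's eigenvalue method finds, in $\tilde O(1)$ operations, an orthogonal matrix $U$ such that the off-diagonal part of $U^TJU$ has norm at most $\zeta'=\zeta/(8d(d+1))$. Place the weight $[U^Tv]_l^2$ at $u=[U^TJU]_{ll}\in[-1,1]$.

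The resulting measure has mass $m_{k,0}$, and its $l$th moment differs from $m_{k,l}$ by at most $l\zeta'm_{k,0}$. Let $s$ be the sum of these measures over all bins. Since $\|C_k\|\le2$, replacing $m$ by the moments of $s$ changes $\tilde T$ by at most $\zeta\|s\|$ in norm. Together with (6) and $\|s\|\le p$, this gives $f(s)\le p+4\zeta p/\lambda^2\le p+\epsilon/5$. ∎

## V. Implementation of the Chain Problem

We first treat a general chain problem
$$\min\ \sum_{i=1}^nc_i^Tx_i\qquad\text{s.t.}\quad x_i=(\xi_{i-1},z_i,\xi_i)\in\mathcal K_i ,\tag{8}$$
with real variables, empty $\xi_0,\xi_n$, and compact convex sets $\mathcal K_i$ of dimension at most $D$. Let $\mathcal L$ be the subspace of tuples $x=(x_1,\dots,x_n)$ in which neighbors agree on their shared part.

A *$\vartheta$-barrier* $\phi$ for $\mathcal K$, with $\vartheta\ge1$, is a smooth convex function on the interior of $\mathcal K$ that tends to infinity at the boundary and satisfies $|\phi'''|\le2(\phi'')^{3/2}$ and $|\phi'|\le\sqrt{\vartheta\phi''}$ along every line.

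**Theorem 3.** *Suppose that each $\mathcal K_i$ has a $\vartheta$-barrier $\phi_i$ whose gradient and Hessian can be computed in $t_\phi$ operations. Let $\Lambda\geq1$ bound the diameters of the $\mathcal K_i$ and the norms $\|c_i\|$. Let a point $x^0\in\mathcal L$ be given such that $\mathcal K_i$ contains the ball of radius $\varrho\le1$ around $x_i^0$ for every $i$. Then, for $\delta\in(0,1)$, an interior feasible point of (8) within $\delta$ of the optimal value can be found deterministically in*
$$O\Big(n\sqrt\vartheta\,(t_\phi+D^\omega)\,\log^3(2n)\,\log\frac{2n\vartheta\Lambda}{\varrho\delta}\Big)$$
*operations.*

The proof is at the end of Section V-B. Let $\|u\|_x$ be the norm defined by $\nabla^2\phi(x)$, and let $\|\cdot\|_x^*$ be its dual. We use two standard facts [21, Ch. 2]:

- **(B1)** If $\|u\|_x=t<1$, then $x+u$ is interior and $(1-t)^2\nabla^2\phi(x)\preceq\nabla^2\phi(x+u)\preceq(1-t)^{-2}\nabla^2\phi(x)$.
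- **(B2)** $\|\nabla\phi(x)\|_x^*\le\sqrt\vartheta$, and $\nabla\phi(x)^T(x'-x)\le\vartheta$ for all $x'\in\mathcal K$.

We also need the bound
$$\nabla\phi(x)^Tu+\|u\|_x\le2\vartheta+2\qquad\text{whenever }x+u\in\mathcal K .\tag{9}$$
To obtain it, let $\varphi(t)=\phi(x+tu)$ and $b=\|u\|_x$. Self-concordance gives $\varphi''(t)\ge b^2/(1+tb)^2$, so $\varphi'(1/2)\ge\varphi'(0)+b-2$. On the other hand, (B2) gives $\varphi'(1/2)\le2\vartheta$.

### A. Recentering with Outdated Derivatives

The algorithm maintains an interior point $x\in\mathcal L$, a multiplier $y\in\mathcal L^\perp$ and a parameter $\theta>0$. As in [17], [18], centrality is measured blockwise by an exponential potential:
$$e_i=\nabla\phi_i(x_i)+\theta c_i+y_i,\qquad\gamma_i=\|e_i\|_{x_i}^*,\qquad\Omega=\sum_i\exp(\gamma_i/\rho).$$
We set $\rho=1/(100\log(22n))$ and $\eta=\rho/1000$. Then $\Omega\le22n$ implies $\gamma_i\le0.01$ for all $i$.

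Derivatives are evaluated only at *reference values* $(\bar x_i,\bar y_i)$. Let $\bar e_i$, $\bar\gamma_i$ and $Q_i=\nabla^2\phi_i(\bar x_i)$ be the corresponding quantities. For a displacement of block $i$ define
$$|(\Delta x_i,\Delta y_i)|^2=\Delta x_i^TQ_i\Delta x_i+\Delta y_i^TQ_i^{-1}\Delta y_i .$$
Before every step the reference values have to satisfy
$$|(x_i-\bar x_i,\ y_i-\bar y_i)|\le\eta\qquad\text{for all }i.\tag{10}$$

If $\bar\gamma_i\ge\rho$, put $w_i=\exp(\bar\gamma_i/\rho)$ and $g_i=-w_i\bar e_i/\bar\gamma_i$. Otherwise put $w_i=0$ and $g_i=0$. Recentering stops if $\|w\|<4\sqrt n$. If it does not stop, it sets $\beta=\eta/\|w\|$ and takes the step
$$\Delta x=\arg\min_{u\in\mathcal L}\sum_i\big(\tfrac12u_i^TQ_iu_i-\beta g_i^Tu_i\big),\qquad\Delta y_i=\beta g_i-Q_i\Delta x_i .\tag{11}$$
Optimality gives $\Delta y\in\mathcal L^\perp$. Hence $\Delta x^T\Delta y=0$ and
$$\sum_i|(\Delta x_i,\Delta y_i)|^2=\beta^2\|w\|^2=\eta^2 .\tag{12}$$

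**Lemma 2.** *If $\Omega\le22n$ initially and (10) holds throughout, recentering stops after $O(\sqrt n)$ steps with $\Omega\le8n$.*

*Proof.* Assume $\Omega\le22n$. By (10) and (B1) we have $\|e_i-\bar e_i\|_{\bar x_i}^*\le3\eta$, and therefore
$$\|e_i-\bar e_i\|_{x_i}^*\le4\eta,\qquad|\gamma_i-\bar\gamma_i|\le4\eta .$$
Consequently $v_i:=\exp(\gamma_i/\rho)$ satisfies $0.99w_i\le v_i\le1.01w_i+3$. If the procedure stops, then $\Omega\le\sqrt n\,\|v\|\le8n$.

Otherwise $\|v\|\le2\|w\|$. Let $p_i=\beta w_i$ and $q_i=\|\Delta x_i\|_{\bar x_i}$. By (12), $\|p\|=\eta$ and $\|q\|\le\eta$. The new residual is $e_i+\beta g_i+\varepsilon_i$, where
$$\varepsilon_i=\nabla\phi_i(x_i+\Delta x_i)-\nabla\phi_i(x_i)-Q_i\Delta x_i .$$
The step stays within distance $2\eta$ of $\bar x_i$, so (B1) gives $\|\varepsilon_i\|_{x_i}^*\le6\eta q_i$.

If $w_i>0$, let $t=p_i/\bar\gamma_i\le10^{-3}$. Then $e_i+\beta g_i=(1-t)e_i+t(e_i-\bar e_i)$, and thus
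$$\|e_i+\beta g_i\|_{x_i}^*\le\gamma_i-t(\bar\gamma_i-8\eta)\le\gamma_i-0.99p_i .$$
The final bound is trivial if $w_i=0$. Passing to the norm at the new point costs a factor of at most $1+2q_i$. Since $\gamma_i\le0.01$, the new error satisfies
$$\gamma_i^+\le\gamma_i-0.99p_i+0.03q_i .$$
Using $p_i,q_i\le\rho/1000$ and $\exp(t)\le1+t+t^2$ for $|t|\le1$, we obtain
$$\Omega^+-\Omega\le\frac1\rho\sum_iv_i(-0.98p_i+0.04q_i)\le-\frac\eta\rho\,(0.97-0.08)\,\|w\|\le-\frac{\sqrt n}{500}.$$
Hence $\Omega\le22n$ persists, and there are at most $11000\sqrt n$ steps. ∎

### B. Lazy Execution of the Steps

Writing down every step would cost order $n^{3/2}$ block operations per recentering. The next lemma avoids this.

**Lemma 3.** *One recentering can be carried out, with (10) maintained, in $O(n\log^2(2n)\,(t_\phi+D^\omega))$ operations.*

*Proof.* Build a balanced binary tree over $1,\dots,n$, so that every node $\mathsf v$ is an interval of blocks. A *tag* at $\mathsf v$ consists of a scalar $\beta$ and displacements of the two outer shared variables of $\mathsf v$.

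A tag encodes displacements of all blocks in $\mathsf v$. Namely, $(\Delta x_i)_{i\in\mathsf v}$ minimizes the sum in (11), restricted to $\mathsf v$, over consistent displacements with the prescribed outer values, and $\Delta y_i=\beta g_i-Q_i\Delta x_i$. These displacements are linear in the tag. The *size* of the tag is $\big(\sum_{i\in\mathsf v}|(\Delta x_i,\Delta y_i)|^2\big)^{1/2}$.

Each node stores four items:

- the minimal value of the restricted sum, as a quadratic form in the tag;
- the squared size, also as a quadratic form in the tag;
- the linear maps that turn its tag into the equivalent tags of its children, or into a displacement at a leaf;
- the number $\sum_{i\in\mathsf v}w_i^2$.

At an internal node these items follow from those of the children by eliminating their common variable, which is a positive definite Schur complement computation. At a leaf one eliminates $z_i$. Either computation takes $O(t_\phi+D^\omega)$ operations. The root supplies $\|w\|$, and the root tag $\beta$ encodes the step (11).

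Let $\eta'=\eta/(1+\lceil\log_2n\rceil)$. Initially all tags are zero and the reference values are exact. To take a step, put $\beta$ at the root and *visit* the root, as follows.

- At an internal node, add the equivalent tags to the tags of the children and clear the node's own tag. Visit each child whose tag now has size greater than $\eta'$. Then recompute the stored items.
- At a leaf, add the encoded displacement to $(\bar x_i,\bar y_i)$ and clear the tag. Then recompute $Q_i$, $g_i$, $w_i$ and the stored items.

The data of a leaf change only when its own tag and all tags above it are zero. Pending tags therefore keep their meaning. It follows that $(x_i-\bar x_i,y_i-\bar y_i)$ is the sum of the displacements encoded along the path from the root to leaf $i$. After a step every tag has size at most $\eta'$, which proves (10).

It remains to count the visits. Between consecutive visits of a non-root node $\mathsf v$, the data inside $\mathsf v$ do not change. When $\mathsf v$ is visited, all tags above it have just been cleared. Its tag then encodes the sum of the restrictions to $\mathsf v$ of all steps since its previous visit, or since the start. By the triangle inequality, the sizes of these restrictions add up to more than $\eta'$.

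The nodes of one depth are disjoint. By (12) and the Cauchy–Schwarz inequality, the sizes of the restrictions of one step to these nodes add up to at most $\eta\sqrt n$. By Lemma 2, each depth therefore receives
$$O(\sqrt n\cdot\eta\sqrt n/\eta')=O(n\log(2n))$$
visits. Building the tree and passing down all remaining tags at the end take $O(n)$ node operations. ∎

*Proof of Theorem 3.* Suppose that $\Omega\le8n$, and multiply $(\theta,y)$ by $1\pm\rho/(2\sqrt\vartheta)$. By (B2), $\|\theta c_i+y_i\|_{x_i}^*\le2\sqrt\vartheta$, so every $\gamma_i$ grows by at most $\rho$. Hence $\Omega\le22n$, and one recentering restores $\Omega\le8n$.

Start at $x^0$ with $y=0$, $\theta=1$ and the auxiliary costs $c_i^0=-\nabla\phi_i(x_i^0)$, so that $\Omega=n$. By (B2), $\|c_i^0\|\le\vartheta/\varrho$. By (B1), $\|\cdot\|_{x_i}^*\le\Lambda\|\cdot\|$ at every interior point.

Decrease $\theta$ until $\theta\le\rho\varrho/(2\Lambda\vartheta)$. Then replace $\theta c^0$ by $\rho c/(2\Lambda^2)$, keeping $y$. This changes each $\gamma_i$ by at most $\rho$, and we recenter. Finally, increase the new parameter $\theta=\rho/(2\Lambda^2)$ until $\theta\ge(2\vartheta+2)n/\delta$.

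For any feasible $x'$, (9) and $\gamma_i\le1$ now give
$$\theta\,c^T(x-x')=\sum_i(\nabla\phi_i(x_i)-e_i)^T(x_i'-x_i)\le(2\vartheta+2)n .$$
Thus $x$ is within $\delta$ of optimal. The number of recenterings is $O\big(\sqrt\vartheta\,\log(2n)\log\frac{2n\vartheta\Lambda}{\varrho\delta}\big)$, and Lemma 3 gives the operation count. ∎

### C. Application to SPARROW

Problem (4) has the form (8), where $z_i$ consists of $r_i$ and the moments of cell $i$. We use the barrier $\phi_i=-\log(r_i-h_i)+\phi_i^0$, with
$$\phi_i^0=-\sum_{k\in\text{cell }i}\log\big(\det H_+(m_k)\det H_-(m_k)\big)-\log(\Gamma-r_i-\bar m_i)-\log\big(\Gamma^2-\|\xi_{i-1}\|_F^2-\|\xi_i\|_F^2\big).$$
The function $\phi_i^0$ is a sum of standard barriers, with total parameter at most $\vartheta_0=2(d+1)N+2$.

**Lemma 4.** *The function $\phi_i$ is a $(\vartheta_0+1)$-barrier, and its gradient and Hessian can be computed in $\tilde O(N^\omega)$ operations.*

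*Proof.* We follow the compatibility argument of [21, Ch. 5] and drop the index $i$. Consider a line along which $T$ and $B$ have the derivatives $\dot T$ and $\dot B$. Put $V=T^{-1}B$ and $E=\dot B-\dot TV$. Then
$$h'=2\operatorname{Re}\operatorname{Tr}(V^H\dot B)-\operatorname{Tr}(V^H\dot TV),\qquad h''=2\operatorname{Tr}(E^HT^{-1}E),\qquad h'''=-6\operatorname{Tr}(E^HT^{-1}\dot TT^{-1}E).\tag{13}$$
In particular, $h$ is convex.

Let $c=\sqrt{(\phi^0)''}$. The log-determinant terms give $-cH_\pm\preceq\dot H_\pm\preceq cH_\pm$ in every bin. Since $H_0=(H_++H_-)/2$, it follows that $-cT\preceq\dot T\preceq cT$, and so $|h'''|\le3ch''$.

Put $a=|h'-r'|/(r-h)$ and $b=h''/(r-h)$. Then $\phi''=a^2+b+c^2$, and
$$|\phi'''|\le2a^3+3ab+3bc+2c^3=(a+c)\big(3\phi''-(a+c)^2\big)\le2(\phi'')^{3/2}.$$
Also $|\phi'|\le a+\sqrt{\vartheta_0}\,c\le\sqrt{(\vartheta_0+1)\phi''}$. Both summands of $\phi$ are bounded below on its domain, and at least one of them diverges at each boundary point.

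For the cost, let $C$ be the concatenation of the matrices $C_k$ of the cell, restricted to $\mathcal S_i$. The matrices
$$T^{-1},\quad V,\quad T^{-1}C,\quad C^HT^{-1}C,\quad C^HV,\quad C^HVV^HC$$
have dimensions $\tilde O(N)$ and take $\tilde O(N^\omega)$ operations to compute. In a coordinate direction, either $\dot B$ has at most one nonzero entry, or $\dot T=C\dot HC^H$ where $\dot H$ has $O(d)$ nonzero entries. By (13), every entry of the gradient and Hessian of $h$ is a sum of $O(d^2)$ products of entries of these matrices. The derivatives of $\phi^0$ take $\tilde O(N^2)$ operations. ∎

*Proof of Theorem 1.* Let $N\le M$. As the starting point take $\xi=0$, $r_i=\Gamma/2$ and, in each bin, the moments of the uniform probability measure on $[-1,1]$. For these moments $H_\pm\succeq\exp(-O(d))I$, because the $L^2$ norm on $[-\frac12,\frac12]$ of a polynomial of degree $d$ is at least $\exp(-O(d))$ times the norm of its coefficient vector.

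Since $T_i\succeq\lambda D_i$ and $n_\alpha\le n$, we have $h_i\le6/\lambda$ whenever $H_0\succeq0$ in all bins of the cell and $\|\xi_{i-1}\|_F^2+\|\xi_i\|_F^2\le1/n$. We may therefore take $\varrho=\exp(-O(d))/M$. By (7), feasible moments satisfy $|m_{k,l}|\le m_{k,0}$, so $\Lambda$ is polynomial in $M/\epsilon$.

Apply Theorem 3 with $\delta=\epsilon/5$, $n=O(M/N)$, $D=\tilde O(N)$, $\vartheta=\tilde O(N)$ and $t_\phi=\tilde O(N^\omega)$. The number of operations is
$$\tilde O\big((M/N)\,N^{1/2}N^\omega\big)=\tilde O(MN^{\omega-1/2}),$$
which dominates the cost $\tilde O(MN)$ of forming (4). Theorem 2 turns the result into a measure with $f(s)\le f^\star+\epsilon/2$, as required by Section IV-A.

For $N>M$, a fast QR factorization of $Y^H$ [25] gives an $M\times M$ data matrix with the same sample covariance in $\tilde O(NM^{\omega-1})$ operations. We apply the first part to that matrix. ∎

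*Proof of Corollary 2.* Normalize with the actual number $M_0\le M$ of sensors, and give $\sigma$ the weights $M_0/M$. Construct the windows of the appendix separately on each run, keeping the same $K$ bins. There are $\tilde O(G)$ windows, and their lengths $\ell$ sum to $O(M)$. Lemma 1 then holds with $\tau=\tilde O(G)$ and setup cost $\tilde O(GM)$.

Use cells of $b=\min\{K,GN\}$ bins. A window contributes $\tilde O(1)+O(b\ell/K)$ rows to a cell, so $|\mathcal S_i|=\tilde O(b)$. Either there is only one cell, or each $\xi_i$ has $\tilde O(GN)=\tilde O(b)$ entries. The preceding proof applies with $n=O(M/b)$, $D,\vartheta=\tilde O(b)$ and $t_\phi=\tilde O(b^\omega)$. ∎

## VI. Relation to Existing Algorithms

### A. Semidefinite Programming

Interior-point methods for nonnegative trigonometric polynomials [8], [9] take $O(\sqrt M\log(1/\epsilon))$ Newton steps, each of which solves a dense system of order $M$. For scalar univariate sum-of-squares programs, the method of [16] uses $\tilde O(M^{2.87})$ operations. For atomic norm denoising, [10] reduces the cost per iteration to $O(M^2)$ by quasi-Newton directions, while the splitting method of [4] needs an eigendecomposition in each iteration.

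We know of no earlier bound below $M^2$ that holds for all data and is polylogarithmic in $1/\epsilon$, even for $N=1$. Theorem 1 improves on the short-step bound $\tilde O(M^{\omega+1/2})$ by the factor $(M/N)^{\omega-1/2}$. It gives no improvement over that bound for $N\ge M$.

### B. Gridding, Greedy and Nonconvex Methods

The worst-case guarantees for a fixed grid [4] require a number of grid points polynomial in $1/\epsilon$. Conditional gradient methods [11], [12] have cheap iterations, but their general convergence rate is sublinear. Exchange and particle methods [13], [14] converge linearly under nondegeneracy assumptions, with constants that depend on the solution. Coordinate descent on the continuous dictionary is studied in [15].

Other recent estimators, such as [26], avoid the convex problem and assume separated frequencies. Theorem 1 leaves the estimator (1) unchanged, including its statistical guarantees and its bias, and concerns only its cost.

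### C. Optimization with Small Treewidth

Section V belongs to the family of robust interior-point methods [17], [18]. The closest work is that of Dong, Lee and Ye [19], who solve linear programs of small treewidth in nearly linear time by representing the iterate implicitly on a tree. Their algorithm is randomized, and its convex extension uses blocks of constant size. Larger blocks are treated in [20]. Theorem 3 is a variant for chains, in which stored quadratic forms replace random sketches. We proved it in full because the dependence on $\vartheta$ and $D$ determines the exponent of $N$.

These solvers give no nearly linear bound for the SDP of [1], whose Toeplitz constraint is dense. The new step is the reformulation (4), which exposes a chain structure with $\tilde O(N)$ variables per cell. Its windows are of the type used in local cosine bases [27], which were applied to time-frequency localization in [28]. Polynomial approximation followed by semidefinite programming was used for semi-infinite constraints in [29].

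## VII. Conclusion

We have shown that gridless ℓ2,1 mixed-norm minimization on a uniform linear array can be solved to high accuracy in time nearly linear in the number of sensors, for arbitrary data and any regularization parameter. For few snapshots, the convex super-resolution problem thus has the complexity of the fast Fourier transform, up to logarithmic factors.

The result is an asymptotic operation count. Its logarithmic factors are large, we have not analyzed rounding errors, and we report no numerical experiments. It remains open whether $\tilde O(MN)$ operations suffice for all $N$, and whether a nearly linear bound holds for arrays with many gaps.

## Appendix: Proof of Lemma 1

*Windows.* Let $\psi(t)=\exp\big(-\frac1{t-1/2}-\frac1{2-t}\big)$ on $(\frac12,2)$ and $\psi=0$ elsewhere. Put
$$\chi(t)=\psi(t)\Big(\sum_{p\in\mathbb Z}\psi(2^{-p}t)^2\Big)^{-1/2}\ \text{ for }t>0,\qquad\chi(t)=0\ \text{ for }t\le0 .$$
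Then $\sum_p\chi(2^{-p}t)^2=1$ for $t>0$. The function $\psi$ is in the Gevrey class of order two, which is closed under products and under composition with analytic functions [30]. Hence $|\chi^{(r)}|\le c_0^{r+1}(r!)^2$ for an absolute constant $c_0$.

For $0\le p,q\le\lceil\log_2M\rceil$ define
$$w(t)=\chi\big(2^{-p}(t+1)\big)\,\chi\big(2^{-q}(M-t)\big),\qquad\ell=2^{\min(p,q)+1}.$$
Each window vanishes at all integers outside $\{0,\dots,M-1\}$ and is supported in an interval of length less than $\ell$. On $\{0,\dots,M-1\}$ the squares of the windows sum to one. The lengths $\ell$ divide $K$ and sum to $O(M)$.

*The frame.* For each window and each $l=0,\dots,\ell-1$, define a row of $\Phi$ by
$$[\Phi y]_{(w,l)}=\ell^{-1/2}\sum_tw(t)\,e^{2\pi jlt/\ell}\,y_t .$$
Parseval's identity gives $\Phi^H\Phi=I$, and $\Phi$ is applied with one FFT per window. With $\hat w(\nu)=\sum_tw(t)e^{-j\pi\nu t}$, the normalized steering vector satisfies
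$$[\Phi a(\nu)]_{(w,l)}=(\ell M)^{-1/2}\,\hat w(\nu-2l/\ell).$$

*Decay.* Leibniz' rule gives $|w^{(r)}|\le c_1(c_1r^2/\ell)^r$ for an absolute constant $c_1$. The $r$th differences of the samples of $w$ have $\ell_1$ norm at most $\int|w^{(r)}|$. Summation by parts therefore yields, for $0<|\nu|\le1$,
$$|\hat w(\nu)|\le c_1\ell\,\Big(\frac{c_1r^2}{2\ell|\nu|}\Big)^r .$$
Put row $(w,l)$ into $\mathcal A_k$ if bin $k$ lies within cyclic distance $c_1r^2/\ell$ of $2l/\ell$. For $\nu$ in bin $k$, every other entry of $\Phi a(\nu)$ has modulus at most $2c_12^{-r}$. With $r=O(\log(M/\zeta))$, these entries have total norm at most $\zeta/2$.

Each window contributes at most $c_1r^2+2$ rows to $\mathcal A_k$, and each row belongs to a nonempty cyclic interval of bins. Add the rows of $\mathcal A_0\cap\mathcal A_{K-1}$ to every $\mathcal A_k$. All these cyclic intervals then become ordinary intervals, and property 1 holds with $\tau=O(r^2\log^2M)$.

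*Polynomial approximation.* The $t$th entry of $a((2k+u)/K)$ is
$$M^{-1/2}e^{-2\pi jkt/K}e^{-j\pi ut/K},\qquad\text{where }\pi t/K<1 .$$
Expand the last factor in $u$ up to degree $d$. The $i$th coefficient vector has norm at most $1/i!$. The remainder has norm at most $1/(d+1)!$, which is below $\zeta/2$ for a suitable $d=O(\log(M/\zeta))$. Let the columns of $C_k$ be the images of these coefficient vectors under $\Phi$, with the rows outside $\mathcal A_k$ set to zero. This proves property 2.

Finally, for $(w,l)\in\mathcal A_k$ the entry of $C_k$ in row $(w,l)$ and column $i$ equals
$$(\ell M)^{-1/2}\sum_tw(t)\,\frac{(-j\pi t/K)^i}{i!}\,e^{-2\pi j(k-lK/\ell)t/K}.$$
Since $\ell$ divides $K$, all these entries can be read off from $d+1$ FFTs of length $K$ per window. As $\log(1/\zeta)=O(\log(M/\epsilon))$, property 3 follows. ∎

## References

[1] C. Steffens, M. Pesavento, and M. E. Pfetsch, "A compact formulation for the ℓ2,1 mixed-norm minimization problem," arXiv, June 2016; *IEEE Trans. Signal Process.*, vol. 66, 2018.

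[2] D. Malioutov, M. Çetin, and A. Willsky, "A sparse signal reconstruction perspective for source localization with sensor arrays," *IEEE Trans. Signal Process.*, vol. 53, 2005.

[3] E. J. Candès and C. Fernandez-Granda, "Towards a mathematical theory of super-resolution," *Comm. Pure Appl. Math.*, vol. 67, 2014.

[4] B. N. Bhaskar, G. Tang, and B. Recht, "Atomic norm denoising with applications to line spectral estimation," *IEEE Trans. Signal Process.*, vol. 61, 2013.

[5] G. Tang, B. N. Bhaskar, and B. Recht, "Near minimax line spectral estimation," *IEEE Trans. Inf. Theory*, vol. 61, 2015.

[6] Y. Li and Y. Chi, "Off-the-grid line spectrum denoising and estimation with multiple measurement vectors," *IEEE Trans. Signal Process.*, vol. 64, 2016.

[7] Z. Yang and L. Xie, "Exact joint sparse frequency recovery via optimization methods," *IEEE Trans. Signal Process.*, vol. 64, 2016.

[8] T. Roh and L. Vandenberghe, "Discrete transforms, semidefinite programming, and sum-of-squares representations of nonnegative polynomials," *SIAM J. Optim.*, vol. 16, 2006.

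[9] D. Papp and S. Yıldız, "Sum-of-squares optimization without semidefinite programming," *SIAM J. Optim.*, vol. 29, 2019.

[10] T. L. Hansen and T. L. Jensen, "A fast interior-point method for atomic norm soft thresholding," *Signal Process.*, vol. 165, 2019.

[11] N. Boyd, G. Schiebinger, and B. Recht, "The alternating descent conditional gradient method for sparse inverse problems," *SIAM J. Optim.*, vol. 27, 2017.

[12] P. Catala, V. Duval, and G. Peyré, "A low-rank approach to off-the-grid sparse deconvolution," arXiv:1712.08800.

[13] A. Flinth, F. de Gournay, and P. Weiss, "On the linear convergence rates of exchange and continuous methods for total variation minimization," *Math. Program.*, vol. 190, 2021.

[14] L. Chizat, "Sparse optimization on measures with over-parameterized gradient descent," *Math. Program.*, vol. 194, 2022.

[15] R. Li and D. Cabric, "A coordinate descent approach to atomic norm denoising," *IEEE Trans. Signal Process.*, vol. 72, 2024.

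[16] S. Jiang, B. Natura, and O. Weinstein, "A faster interior-point method for sum-of-squares optimization," in *Proc. ICALP*, 2022.

[17] M. B. Cohen, Y. T. Lee, and Z. Song, "Solving linear programs in the current matrix multiplication time," in *Proc. STOC*, 2019.

[18] Y. T. Lee, Z. Song, and Q. Zhang, "Solving empirical risk minimization in the current matrix multiplication time," in *Proc. COLT*, 2019.

[19] S. Dong, Y. T. Lee, and G. Ye, "A nearly-linear time algorithm for linear programs with small treewidth: A multiscale representation of robust central path," in *Proc. STOC*, 2021.

[20] Y. Gu and Z. Song, "A faster small treewidth SDP solver," arXiv:2211.06033.

[21] Y. Nesterov and A. Nemirovskii, *Interior-Point Polynomial Algorithms in Convex Programming*. SIAM, 1994.

[22] V. Y. Pan, *Structured Matrices and Polynomials: Unified Superfast Algorithms*. Birkhäuser, 2001.

[23] W. N. Anderson and R. J. Duffin, "Series and parallel addition of matrices," *J. Math. Anal. Appl.*, vol. 26, 1969.

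[24] G. H. Golub and J. H. Welsch, "Calculation of Gauss quadrature rules," *Math. Comp.*, vol. 23, 1969.

[25] J. Demmel, I. Dumitriu, and O. Holtz, "Fast linear algebra is stable," *Numer. Math.*, vol. 108, 2007.

[26] A. Fannjiang and W. Li, "Multidimensional Gradient-MUSIC: A global nonconvex optimization framework for optimal resolution," arXiv:2603.27379.

[27] R. R. Coifman and Y. Meyer, "Remarques sur l'analyse de Fourier à fenêtre," *C. R. Acad. Sci. Paris*, vol. 312, 1991.

[28] A. Israel, "The eigenvalue distribution of time-frequency localization operators," arXiv:1502.04404.

[29] D. Papp, "Semi-infinite programming using high-degree polynomial interpolants and semidefinite programming," *SIAM J. Optim.*, vol. 27, 2017.

[30] L. Rodino, *Linear Partial Differential Operators in Gevrey Spaces*. World Scientific, 1993.
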